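\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hM}{\widehat{\M}}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{A short proof of the surjectivity theorem for the asymptotic Borel map in Carleman-Roumieu ultraholomorphic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl proved that, for a derivation closed weight sequence $\M$, the asymptotic Borel map in a sector of opening $\pi\ga$ is surjective if $\ga$ is smaller than Thilliez's index $\ga(\M)$, and is not if $\ga$ is larger. We give a short, self-contained proof. Surjectivity comes from one Laplace integral, in which each term of the series is truncated at its own point, and the converse comes from Baire's theorem and the Poisson integral. Derivation closedness is never used. The same arguments settle the limiting opening for the uniform classes and characterize the existence of global extension operators.
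\end{abstract}

\section{Introduction}

By a theorem of J.~F.~Ritt~\cite{Ritt} from 1916, every formal power series is the asymptotic expansion of a holomorphic function in any prescribed sector. Suppose now that the coefficients of the series are controlled by a weight sequence $\M=(M_p)_{p\in\N_0}$, and that the same control is required for the remainders of the expansion. Whether such a function always exists, that is, whether the asymptotic Borel map is surjective, then depends on the opening $\pi\ga$ of the sector. For $M_p=p!^{\alpha}$ the answer is the Borel-Ritt-Gevrey theorem, see~\cite{Ramis,Balser}.

For more general sequences, following the work of J.~Schmets and M.~Valdivia~\cite{SV}, the results closest to ours are these (the terminology is explained in Sections~\ref{sectPrelim} and~\ref{sectSurj}):
\begin{itemize}
\item[(i)] V.~Thilliez~\cite{Thilliez} introduced the index $\ga(\M)$ and proved surjectivity for $\ga<\ga(\M)$ under the moderate growth condition. A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} recovered his result by a truncated Laplace-like transform, whose kernel is built from his flat functions.
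\item[(ii)] J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite[Thm.~3.7]{JSS} showed, assuming only derivation closedness (dc), that surjectivity holds for $\ga<\ga(\M)$ and fails for $\ga>\ga(\M)$. They start from the case of a half-plane, which A.~Debrouwere~\cite{Deb} had deduced from his functional-analytic solution of a Stieltjes moment problem, and reach other openings by Laplace and Borel transforms. The negative part also uses their earlier bounds~\cite{JSSinj}, which rest on~\cite{SV}.
\item[(iii)] The same authors and I.~Miguel-Cantero~\cite{JMSS} gave a constructive proof of the positive part of (ii), again under (dc). They obtain optimal flat functions from the harmonic extension of the function associated with $\M$ and a ramification, and then follow the method of~\cite{LMS}. See also the thesis~\cite{Miguel} for further Borel-Ritt theorems, under a weaker restriction on the growth of $\M$.
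\end{itemize}

Our purpose is to prove both parts of (ii) directly. We need no flat functions with two-sided estimates, no kernel adapted to $\M$, no moment problem, no ultradifferentiable extension theorem and no distinction of cases according to the opening.

For the positive part we return to the classical proof of the Borel-Ritt-Gevrey theorem, in which the formal Borel transform of the series is cut off at a fixed point and then integrated against the Laplace kernel. In~\cite{LMS,JMSS} the kernel is changed so that the Borel transform converges. We keep the classical kernel, allow the Borel transform to diverge, and cut off each of its terms at a different point. The resulting function is discontinuous, but it has the right expansion on the positive axis, and the Laplace integral requires nothing else. Cutting off term by term is the old device of E.~Borel and Ritt. With sharp cut-offs it is a form of summation to the least term, which is also the basis of the pseudoanalytic extensions of E.~M.~Dyn'kin~\cite{Dynkin}.

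For the negative part we extend the monomials with uniform bounds, as H.-J.~Petzsche~\cite{Pet} and Schmets and Valdivia~\cite{SV} did in the ultradifferentiable setting. We then estimate these extensions in the sector itself by the Poisson integral, as in the classical solution of Watson's uniqueness problem (see~\cite{Mandelbrojt}).

The outcome, Theorem~\ref{theoMain}, contains~\cite[Thm.~3.7]{JSS}. It holds for every weight sequence, and it excludes the value $\ga=\ga(\M)$ for the two uniform classes, as was conjectured in~\cite{JSS}. Section~\ref{sectGlobal}, which is not needed for that theorem, treats global extension operators by the same method. We know of no earlier proof of these sharper statements. We do not decide the case $\ga=\ga(\M)$ for nonuniform asymptotics, and we leave aside the Beurling classes, for which see~\cite{DebBeurling}.

\section{Preliminaries}\label{sectPrelim}

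\subsection{Notation}

We keep the notation of~\cite{JSS} for the classes. Let $\N_0=\{0,1,2,\dots\}$, let $\log^+t=\max(\log t,0)$, and let $\mathcal{R}$ be the Riemann surface of the logarithm. For $\ga>0$ put
$$
S_\ga:=\{z\in\mathcal{R}:|\arg z|<\ga\pi/2\}.
$$
A subsector of $S_\ga$ is \emph{proper} if its closure in $\mathcal{R}$ lies in $S_\ga$.

\subsection{Weight sequences}

A sequence $\M=(M_p)_{p\in\N_0}$ of positive numbers with $M_0=1$ is a \emph{weight sequence} if its quotients $m_p:=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Throughout the paper $\M$ is a weight sequence and $\hM:=(p!M_p)_{p\in\N_0}$. Condition (dc) asks that $m_p\le D^{p+1}$ for some $D$ and all $p$, and $\hM$ is then called \emph{regular}. Moderate growth is the stronger requirement $M_{p+q}\le D^{p+q}M_pM_q$. We assume neither.

\subsection{Asymptotic expansions, ultraholomorphic classes and the Borel map}

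For $A>0$, let $\CC[[z]]_{\{\M\},A}$ be the Banach space of formal series $\widehat f=\sum_p a_pz^p$ with finite norm $|\widehat f|_{\M,A}:=\sup_p|a_p|/(A^pM_p)$. A holomorphic function $f$ in a sector $S$ has $\widehat f$ as its \emph{uniform $\{\M\}$-asymptotic expansion} if, for some $C,A>0$,
\begin{equation}\label{eqAsymp}
\Big|f(z)-\sum_{p<n}a_pz^p\Big|\le CA^nM_n|z|^n,\qquad z\in S,\ n\in\N_0.
\end{equation}
For fixed $A$ these functions form a Banach space $\tA^u_{\{\M\},A}(S)$, normed by the least admissible $C$. In the same way, the inequalities
$$
|f^{(n)}(z)|\le CA^nn!M_n,\qquad z\in S,\ n\in\N_0,
$$
define the Banach space $\cA_{\{\hM\},A}(S)$. Taking unions over $A$, with the inductive limit topologies, we get $\CC[[z]]_{\{\M\}}$, $\tA^u_{\{\M\}}(S)$ and the \emph{Carleman-Roumieu ultraholomorphic class} $\cA_{\{\hM\}}(S)$. Finally, $f\in\tA_{\{\M\}}(S)$ means that~\eqref{eqAsymp} holds in each bounded proper subsector of $S$, with constants depending on the subsector.

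Dividing~\eqref{eqAsymp} by $|z|^n$ and letting $z\to0$, one sees that $f$ determines $\widehat f$ and that $\widehat f\in\CC[[z]]_{\{\M\}}$. The \emph{asymptotic Borel map} is $\tB f:=\widehat f$. The following comparison of the classes is standard.

\begin{prop}\label{propClasses}
Let $0<\ga<\ga'$.
\begin{itemize}
\item[(i)] $\cA_{\{\hM\}}(S_\ga)\subseteq\tA^u_{\{\M\}}(S_\ga)\subseteq\tA_{\{\M\}}(S_\ga)$, and the first inclusion is continuous.
\item[(ii)] Restriction maps $\tA^u_{\{\M\}}(S_{\ga'})$ continuously into $\cA_{\{\hM\}}(S_\ga)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) If $f\in\cA_{\{\hM\}}(S_\ga)$, each $f^{(p)}$ has a bounded derivative, and hence a limit $p!a_p$ at the vertex. Taylor's formula on the segment $(0,z]$ gives~\eqref{eqAsymp} with the same $C$ and $A$. The second inclusion is trivial.

(ii) Choose $\delta\in(0,1)$ so that the closed disc with center $z$ and radius $\delta|z|$ lies in $S_{\ga'}$ for all $z\in S_\ga$. The remainder in~\eqref{eqAsymp} has $n$-th derivative $f^{(n)}$, so Cauchy's estimate on this disc gives $|f^{(n)}(z)|\le CA^n(1+1/\delta)^nn!M_n$.
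\end{proof}

The \emph{surjectivity intervals} $S_{\{\hM\}}$, $\tS^u_{\{\M\}}$ and $\tS_{\{\M\}}$ are the sets of $\ga>0$ for which $\tB$ maps, respectively, $\cA_{\{\hM\}}(S_\ga)$, $\tA^u_{\{\M\}}(S_\ga)$ and $\tA_{\{\M\}}(S_\ga)$ onto $\CC[[z]]_{\{\M\}}$. By Proposition~\ref{propClasses}.(i),
\begin{equation}\label{eqIntervals}
S_{\{\hM\}}\subseteq\tS^u_{\{\M\}}\subseteq\tS_{\{\M\}}.
\end{equation}

\section{Surjectivity results for weight sequences}\label{sectSurj}

A positive sequence $(c_p)$ is \emph{almost increasing} if there is $K\ge1$ with $c_p\le Kc_q$ whenever $p\le q$. Thilliez's index, in the form used in~\cite[Sect.~3]{JSS}, is
$$
\ga(\M):=\sup\big\{\be\ge0:\ (m_p/(p+1)^\be)_{p\in\N_0}\text{ is almost increasing}\big\}\in[0,\infty].
$$
Clearly, every $\be\in[0,\ga(\M))$ belongs to this set. We begin with the construction of functions with a prescribed expansion.

\begin{prop}\label{propSuff}
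If $0<\ga<\ga(\M)$, then $\tB\colon\tA^u_{\{\M\}}(S_\ga)\to\CC[[z]]_{\{\M\}}$ is surjective.
\end{prop}

\begin{proof}
Fix $\be$ with $\ga<\be<\ga(\M)$, and put
$$
L_p:=\frac{M_p}{\Gamma(1+\be p)},\qquad \ell_p:=\frac{L_{p+1}}{L_p}.
$$
Since $\Gamma(x+\be)/\Gamma(x)\sim x^\be$ as $x\to\infty$, the ratio of $\ell_p$ to $m_p/(p+1)^\be$ lies between two positive constants. So there is $K\ge1$ with $\ell_p\le K\ell_q$ for $p\le q$. Writing $L_n/L_p=\ell_p\cdots\ell_{n-1}$ if $n\ge p$, and $L_p/L_n=\ell_n\cdots\ell_{p-1}$ if $n<p$, we obtain
\begin{equation}\label{eqTangent}
L_p\,\ell_p^{\,n-p}\le K^{n+p}L_n,\qquad n,p\in\N_0.
\end{equation}

Let $\widehat f=\sum_pa_pz^p$ be given. By linearity we may assume $|a_p|\le A^pM_p$ for some $A>0$, so that $b_p:=a_p/\Gamma(1+\be p)$ satisfies $|b_p|\le A^pL_p$. Define
$$
\tau_p:=\frac1{2AK\ell_p},\qquad\qquad \varphi(t):=\sum_{p:\ t\le\tau_p}b_pt^p,\quad t>0.
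$$
For $n\in\N_0$, the difference $\varphi(t)-\sum_{p<n}b_pt^p$ consists of the terms $b_pt^p$ with $p\ge n$ and $t\le\tau_p$, and of the terms $-b_pt^p$ with $p<n$ and $t>\tau_p$. In both cases $t^{p-n}\le\tau_p^{p-n}$. Hence, by~\eqref{eqTangent},
\begin{equation}\label{eqPhi}
\Big|\varphi(t)-\sum_{p<n}b_pt^p\Big|\le t^n\sum_{p=0}^\infty A^pL_p\,\tau_p^{p-n}
\le t^n(2AK^2)^nL_n\sum_{p=0}^\infty2^{-p}=2(2AK^2)^nL_nt^n.
\end{equation}
For $n=0$ this estimate shows that the series defining $\varphi$ converges absolutely, and that $\varphi$ is a bounded measurable function.

For $z\in S_\ga$ put $u:=z^{-1/\be}$. Then $\operatorname{Re}u\ge\kappa|u|$, where $\kappa:=\cos\frac{\pi\ga}{2\be}>0$, and so
$$
f(z):=u\int_0^\infty e^{-us}\varphi(s^\be)\,ds
$$
is holomorphic in $S_\ga$. As $u\int_0^\infty e^{-us}s^{\be p}\,ds=\Gamma(1+\be p)z^p$, it follows from~\eqref{eqPhi} that
$$
\Big|f(z)-\sum_{p<n}a_pz^p\Big|\le2(2AK^2)^nL_n\,|u|\int_0^\infty e^{-\kappa|u|s}s^{\be n}\,ds
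=\frac2\kappa\Big(\frac{2AK^2}{\kappa^\be}\Big)^nM_n|z|^n
$$
for all $z\in S_\ga$ and $n\in\N_0$.
\end{proof}

For fixed $A$ the map $\widehat f\mapsto f$ is linear. Thus the proof also gives continuous linear right inverses $\CC[[z]]_{\{\M\},A}\to\tA^u_{\{\M\},cA}(S_\ga)$ for $\tB$, with $c$ independent of $A$.

The converse goes through a condition considered in~\cite{Pet,SV}. For $\be>0$, we say that $\M$ satisfies $(\ga_\be)$ if there is $B\ge1$ such that
\begin{equation}\tag{$\ga_\be$}
\sum_{j=p}^\infty\Big(\frac{m_p}{m_j}\Big)^{1/\be}\le B(p+1),\qquad p\in\N_0.
\end{equation}
Its relation with the index is known, see~\cite{JSSindex}. We include a proof of the implication we need.

\begin{lemma}\label{lemmaIndex}
If $\M$ satisfies $(\ga_\be)$, then $\be<\ga(\M)$.
\end{lemma}

\begin{proof}
Put $x_j:=m_j^{-1/\be}$, $\sigma_p:=\sum_{j\ge p}x_j$ and $\eps:=1/B$. Since
$$
\sigma_{p+1}=\sigma_p-x_p\le\Big(1-\frac{\eps}{p+1}\Big)\sigma_p\le\Big(\frac{p+1}{p+2}\Big)^{\eps}\sigma_p,
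$$
the sequence $(p+1)^\eps\sigma_p$ is nonincreasing. If $q\ge2p$ and $k:=\lfloor q/2\rfloor$, then $\sigma_k\ge(q-k+1)x_q$, and so
$$
\Big(\frac{q+1}2\Big)^{1+\eps}x_q\le(k+1)^\eps\sigma_k\le(p+1)^\eps\sigma_p\le B(p+1)^{1+\eps}x_p.
$$
If $p\le q<2p$, the first member is still at most the last, because $x_q\le x_p$. Raising to the power $-\be$, we see that $m_p/(p+1)^{\be(1+\eps)}$ is almost increasing.
\end{proof}

We will use Poisson's inequality (see~\cite[Ch.~II]{Garnett}): if $G$ is holomorphic in a neighborhood of the half-plane $\operatorname{Re}w\ge0$ and bounded on that half-plane, then
\begin{equation}\label{eqPoisson}
\log|G(x)|\le\frac x\pi\int_{\R}\frac{\log|G(it)|}{x^2+t^2}\,dt,\qquad x>0.
\end{equation}
Note also that, for $0<x\le\mu$,
\begin{equation}\label{eqLog}
\frac x\pi\int_{\R}\frac{\log^+(|t|/\mu)}{x^2+t^2}\,dt\ge\frac x\pi\int_\mu^\infty\frac{\log(t/\mu)}{t^2}\,dt=\frac{x}{\pi\mu}.
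\end{equation}

\begin{prop}\label{propNec}
Let $\be>0$ and $T:=\{z\in S_\be:|z|<2\}$. If $\tB\colon\tA^u_{\{\M\}}(T)\to\CC[[z]]_{\{\M\}}$ is surjective, then $\be<\ga(\M)$.
\end{prop}

\begin{proof}
We first make the constants uniform. For $k=1,2,\dots$, let $F_k$ be the set of series in $X:=\CC[[z]]_{\{\M\},1}$ for which some holomorphic $f$ satisfies~\eqref{eqAsymp} in $T$ with $C=A=k$. These sets cover $X$. They are closed by Montel's theorem, since the case $n=0$ gives $|f|\le k$. By Baire's theorem one of them contains a ball. Taking differences and rescaling, we find an integer $A\ge2$ such that $F_A$ contains the closed unit ball of $X$.

Now fix $p\ge1$, let $f$ be a function corresponding to the monomial $M_{2p}z^{2p}\in F_A$, and put
$$
g(z):=1-\frac{f(z)}{M_{2p}z^{2p}},\qquad z\in T.
$$
Since $M_{2p}\ge M_pm_p^p$, the estimate~\eqref{eqAsymp} with $n=p$ gives $|1-g(z)|\le A^{p+1}(m_p|z|)^{-p}$. Therefore
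\begin{equation}\label{eqLower}
|g(z)|\ge1/2\qquad\text{if }z\in T,\ |z|\ge A^3/m_p.
\end{equation}
For $n\ge2p$, \eqref{eqAsymp} gives $|g(z)|\le A^{2p+2}\prod_{j=2p}^{n-1}(Am_j|z|)$; when $n=2p$ we use here that $1+A^{2p+1}\le A^{2p+2}$. Choosing the least $n\ge2p$ with $Am_n|z|\ge1$, we get
\begin{equation}\label{eqUpper}
\log|g(z)|\le(2p+2)\log A-\sum_{j=2p}^\infty\log^+\frac1{Am_j|z|},\qquad z\in T.
\end{equation}

We compare these two bounds by applying~\eqref{eqPoisson} to the bounded function $G(w):=g((1+w)^{-\be})$. Put
$$
x:=\tfrac12\,(m_p/A^3)^{1/\be},\qquad\mu_j:=(Am_j)^{1/\be},
$$
and suppose $p$ is so large that $x\ge1$. Then $(1+x)^{-\be}\ge(2x)^{-\be}=A^3/m_p$, so $|G(x)|\ge1/2$ by~\eqref{eqLower}. On the imaginary axis, \eqref{eqUpper} and $|1+it|\ge|t|$ give
$$
\log|G(it)|\le(2p+2)\log A-\be\sum_{j=2p}^\infty\log^+\frac{|t|}{\mu_j}.
$$
As $x\le\mu_j$ for $j\ge2p$, it follows from~\eqref{eqPoisson} and~\eqref{eqLog} that
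$$
\frac{\be}{2\pi A^{4/\be}}\sum_{j=2p}^\infty\Big(\frac{m_p}{m_j}\Big)^{1/\be}
=\frac\be\pi\sum_{j=2p}^\infty\frac x{\mu_j}\le(2p+2)\log A+\log2.
$$
The terms $(m_p/m_j)^{1/\be}$ with $p\le j<2p$ add up to at most $p$. So $(\ga_\be)$ holds for all large $p$, and then for all $p$ after enlarging $B$. Lemma~\ref{lemmaIndex} concludes the proof.
\end{proof}

The main result is now immediate. If $\ga(\M)=\infty$, the interval $(0,\ga(\M)]$ is read as $(0,\infty)$.

\begin{theo}\label{theoMain}
For every weight sequence $\M$, and in particular whenever $\hM$ is regular,
$$
(0,\ga(\M))=S_{\{\hM\}}=\tS^u_{\{\M\}}\subseteq\tS_{\{\M\}}\subseteq(0,\ga(\M)].
$$
\end{theo}

\begin{proof}
Let $0<\ga<\ga(\M)$. Proposition~\ref{propSuff} for some $\ga'\in(\ga,\ga(\M))$, followed by Proposition~\ref{propClasses}.(ii), shows that $\ga\in S_{\{\hM\}}$. If $\ga\in\tS^u_{\{\M\}}$, Proposition~\ref{propNec} applies with $\be=\ga$, so $\ga<\ga(\M)$. If $\ga\in\tS_{\{\M\}}$, it applies with every $\be\in(0,\ga)$, because $T$ is then a bounded proper subsector of $S_\ga$, so $\ga\le\ga(\M)$. The remaining inclusions are~\eqref{eqIntervals}.
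\end{proof}

The last inclusion is an equality for the Gevrey sequences and, more generally, for sequences admitting a nonzero proximate order, see~\cite[Thm.~6.1]{Sanz} and~\cite{JSSinj}.

\section{Global extension operators}\label{sectGlobal}

A \emph{global extension operator} is a continuous linear right inverse for $\tB$ defined on the whole of $\CC[[z]]_{\{\M\}}$. The construction in Proposition~\ref{propSuff} provides one if the points $\tau_p$ can be chosen independently of $A$. This is possible under Petzsche's condition~\cite{Pet}: for every $\eps>0$ there is an integer $k\ge2$ such that
\begin{equation}\tag{$\be_2$}
\limsup_{n\to\infty}\Big(\frac{M_{kn}}{M_n}\Big)^{\frac1{(k-1)n}}\frac1{m_{kn-1}}\le\eps.
\end{equation}
For regular $\hM$, it was proved in~\cite[Thm.~4.2]{JSS} that (i)$\Rightarrow$(ii)$\Rightarrow$(iii) below, and that (iii) implies $(\be_2)$ and $r\le\ga(\M)$. The equivalence was conjectured there. The half-plane case, for regular $\hM$, is due to Debrouwere~\cite{Deb}, and rapidly growing sequences were treated in~\cite{SV,JSS}.

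\begin{theo}
Let $\M$ be a weight sequence and $r>0$. These statements are equivalent:
\begin{itemize}
\item[(i)] $r<\ga(\M)$ and $(\be_2)$ holds.
\item[(ii)] There is a global extension operator with values in $\cA_{\{\hM\}}(S_r)$.
\item[(iii)] There is a global extension operator with values in $\tA^u_{\{\M\}}(S_r)$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii) Take $r<\ga<\be<\ga(\M)$ and repeat the construction in Proposition~\ref{propSuff} with $\tau_p:=1/\ell_p$. We claim that for every $H\ge1$ there is $D$ such that
\begin{equation}\label{eqClaim}
H^pL_p\,\ell_p^{\,n-p}\le D^{n+1}L_n,\qquad n,p\in\N_0.
\end{equation}
Given $A\ge1$, the claim with $H=2A$ replaces the bound in~\eqref{eqPhi} by $2D^{n+1}L_nt^n$. So the linear map $\widehat f\mapsto f$, which no longer depends on $A$, is continuous from each $\CC[[z]]_{\{\M\},A}$ to $\tA^u_{\{\M\}}(S_\ga)$, and (ii) follows by restriction to $S_r$.

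To prove the claim, recall that $\ell_j$ is comparable to $m_j/(j+1)^\be$. Since $(p+1)^p/p!\le e^p$, there is $K_1\ge1$ with
\begin{equation}\label{eqProd}
\frac{L_p\,\ell_p^{\,n-p}}{L_n}=\prod_{j=n}^{p-1}\frac{\ell_j}{\ell_p}\le K_1^p\prod_{j=n}^{p-1}\frac{m_j}{m_p},\qquad n\le p.
\end{equation}
By $(\be_2)$ there are integers $k\ge2$ and $s_0\ge1$ such that
$$
\prod_{j=s}^{ks-1}\frac{m_j}{m_{ks-1}}\le(HK_1)^{-4(k-1)s},\qquad s\ge s_0.
$$
If $p\ge k(n+s_0)$, then $s:=\lfloor p/k\rfloor$ satisfies $s\ge n+s_0$ and $ks\le p\le4(k-1)s$. The last product in~\eqref{eqProd}, whose factors are at most $1$, is then at most $(HK_1)^{-p}$, and the left side of~\eqref{eqClaim} is at most $L_n$. If $p<k(n+s_0)$, that left side is at most $(HK)^{k(n+s_0)}K^nL_n$ by~\eqref{eqTangent}. This proves~\eqref{eqClaim}.

(ii)$\Rightarrow$(iii) Apply Proposition~\ref{propClasses}.(i).

(iii)$\Rightarrow$(i) Theorem~\ref{theoMain} gives $r<\ga(\M)$. Let $f_p$ be the image of $M_pz^p$, $p\ge1$, under the extension operator. By Grothendieck's factorization theorem~\cite[Thm.~24.33]{MV}, a continuous linear map from a Banach space into a Hausdorff countable inductive limit of Banach spaces acts continuously into one of the steps. So for every $H\ge1$ there is $D_H\ge2$ such that each $f_p$ satisfies~\eqref{eqAsymp} with $A=D_H$ and $C=D_HH^{-p}$.

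Put $c:=D_1^{-4}$ and $z:=c/m_{2p-1}$. Since $M_{2p}\le M_pm_{2p-1}^p$, the estimate of order $2p$ with $H=1$ gives
$$
|f_p(z)-M_pz^p|\le D_1^{2p+1}c^pM_pz^p\le\tfrac12M_pz^p.
$$
Hence $\frac12M_pz^p\le|f_p(z)|\le H^{-p}D_H^{n+1}M_nz^n$ for all $n\le p$ and $H\ge1$, and so
$$
\frac{M_{2p}}{M_n\,m_{2p-1}^{2p-n}}\le\frac{M_p}{M_n\,m_{2p-1}^{p-n}}\le2D_H^{n+1}(cH)^{-p}.
$$
Taking $p=kn$, we see that the upper limit in $(\be_2)$, with $2k$ in place of $k$, is at most $(D_H(cH)^{-k})^{1/(2k-1)}$. This tends to $(cH)^{-1/2}$ as $k\to\infty$. Since $H$ is arbitrary, $(\be_2)$ holds.
\end{proof}

\end{document}
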